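\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\by}{\bm{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Fimp}{\cF_{\mathrm{imp}}}
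\newcommand{\Fdet}{\cF_{\mathrm{det}}}
\newcommand{\Find}{\cF_{\mathrm{ind}}}
\newcommand{\Axs}{Axioms~\ref{ax:complete}--\ref{ax:cont}}

\title{\bf Counterfactual Utility without Oracle Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch, Imai and Strzalecki derive expected counterfactual utility from the von Neumann--Morgenstern (vNM) axioms. Their decision maker must rank oracle policies, which act on potential outcomes that no one can observe. We remove this requirement and impose the same four axioms only on mixtures that the available policies can produce. For every convex class of policies, we show that the axioms hold if and only if the preference is spliced together from at most three expected counterfactual utilities. A single utility suffices whenever some two policies rank two populations in opposite ways and some two populations rank two policies in opposite ways. The original representation and uniqueness then hold with no oracle policy. We also determine exactly the convex classes on which the axioms alone force a single utility. Finally, when three covariate values matter, the utility is determined by comparisons of deterministic rules in populations with conditionally independent potential outcomes. Two such values are not enough.
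\end{abstract}

\section{Introduction}

Consider a health agency that must decide who receives a new therapy. Let $Y(1)$ and $Y(0)$ indicate whether a patient would survive with and without it. The agency may regard a death caused by the therapy as worse than a death that it failed to prevent. A \emph{counterfactual utility} $\tilde u(d;y_0,y_1)$ records such a judgment by letting the worth of decision $d$ depend on both potential outcomes \citep{BIJ,KI}. The coherence and the empirical meaning of this approach have been disputed \citep{DS,GM}.

\citet{KIS} (hereafter, KIS) give it an axiomatic foundation. Their Theorem~1 states that a preference over all joint laws of the decision, the potential outcomes and the covariates satisfies the axioms of \citet{vNM} if and only if it maximizes an expected counterfactual utility. Most of these laws arise only from \emph{oracle} policies, such as treating exactly those patients who would benefit. No agency can carry out such a policy, so the foundation rests on comparisons that no choice could reveal. Yet oracle policies cannot simply be deleted from the argument, because they are what makes the domain convex.

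In this paper, we determine what the four axioms imply when the decision maker ranks only the policies in a given class (Section~\ref{sec:main}). For an arbitrary convex class, the axioms characterize preferences that are spliced together from at most three expected counterfactual utilities (Theorem~\ref{thm:splice}). This result has no further hypothesis. It also shows that more than one utility is needed only in degenerate cases, which a mild condition on preferences excludes. The theorem of KIS then holds for implementable policies, with the same uniqueness (Theorem~\ref{thm:single}), and so do their characterizations of standard and additive utilities.

One might hope to dispense with the condition. We show that this is impossible for non-oracle policies, and we characterize the convex classes for which it is possible (Theorem~\ref{thm:class}). The class of all policies, which KIS study, is one of them.

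We next remove randomization (Section~\ref{sec:det}). For deterministic rules, the spliced representation holds if and only if there are at least three covariate values. If three values are relevant to the decision maker, a single utility is obtained even when all populations have conditionally independent potential outcomes. Finally, Section~\ref{sec:polish} allows continuous outcomes and covariates.

The closest earlier work is the multilinear utility theory of \citet{F76}; see also \citet{FR} and \citet[Chapter~7]{F82}. It treats products of mixture sets, and a single oracle-free utility could be derived from it. However, it strengthens independence by mixing two options with two \emph{different}, indifferent options. We retain the axiom of KIS, which mixes both with the same option. Section~\ref{sec:kink} shows that the difference matters. \citet{GKPS} study products of lotteries in social choice, with an independence axiom that also compares mixtures with different options. Their ``absence of unanimity'' is a precedent for our Assumption~\ref{ass:rev}. \citet{Zhang} obtains piecewise representations on product lotteries over monetary outcomes under monotonicity and a different weakening of independence. \citet{KS} and \citet{OC} extend the vNM theorem to unions of mixture sets and to partial mixture sets. Patching local scales into a global one, as we do, is a familiar device \citep[e.g.,][]{CW}. Our contribution is the exact description of what the unstrengthened axioms imply.

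\section{Examples of Preferences over Implementable Policies}\label{sec:examples}

Both examples have a binary decision, a binary outcome and no covariates. A non-oracle policy is then a treatment probability $\pi\in[0,1]$. We write $P^\pi$ for the option of applying $\pi$ to a population $P$.

\subsection{Responders and Harmed Patients}\label{sec:responders}

Let $P$ consist of patients who survive only without treatment, and $Q$ of patients who survive only with it. The options $P^0$ and $Q^1$ are both implementable. Their equal mixture is not, because it treats exactly the responders in a population containing both kinds of patient. The implementable options therefore do not form a convex set.

A decision maker who values survival will typically report that
\begin{equation}\label{eq:cross}
\text{each of $P^0$ and $Q^1$ is strictly preferred to each of $P^1$ and $Q^0$.}
\end{equation}
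This holds for the standard utility $y_d$. It also holds for the asymmetric utility in the Russian roulette example of \citet{GM}, namely $\tilde u(0;\by)=\one{y_0>y_1}$ and $\tilde u(1;\by)=\frac12\one{y_0<y_1}$. We will see that these four comparisons are enough to make oracle policies unnecessary.

\subsection{Separate Scales for Gains and Losses}\label{sec:kink}

Write $v^+=\max(v,0)$ and $v^-=\max(-v,0)$. Let $a=\pi$, let $b=\E_P[Y(1)-Y(0)]$, and rank options by
\begin{equation}\label{eq:kink}
U=(1+a)\,b^+-(1+2a)\,b^-.
\end{equation}
This decision maker treats everyone when the average effect is positive and no one when it is negative. By Theorem~\ref{thm:splice} below, she obeys the vNM axioms whenever the mixtures involved are implementable.

Nevertheless, no counterfactual utility represents her preference. In the coordinates $(a,b)$, we have $(0,1)\sim(1,\frac12)$ and $(0,-1)\sim(1,-\frac13)$. Expected utility would make the equal mixture of the two left-hand options indifferent to that of the two right-hand options. These mixtures are $(0,0)$ and $(1,\frac1{12})$, with values $0$ and $\frac16$. The same calculation gives a second example if we take $a=P(Y(0)=1)$ and $b=2\pi-1$.

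\section{Axiomatizing Counterfactual Utility on a Policy Class}\label{sec:main}

\subsection{Setup}

We follow the notation of KIS. The sets of decisions $\cD=\{0,\ldots,K-1\}$, outcomes $\cY=\{0,\ldots,M-1\}$ and covariate values $\cX$ are finite, with $K,M\ge2$. A \emph{stratum} is a pair $s=(\by,\bx)\in\cS:=\cY^\cD\times\cX$, and $\cZ:=\cD\times\cS$. A \emph{state} is a population $P\in\Delta(\cS)$. A \emph{policy} $\pi$ assigns a distribution $\pi_s\in\Delta(\cD)$ to each stratum, and it is \emph{non-oracle} if $\pi_s$ depends only on $\bx$. The \emph{constant rules} are the $K$ policies that always make the same decision.

Applying $\pi$ in state $P$ produces the law $P^\pi(d,s)=\pi_s(d)P(s)$. A nonempty policy class $\Pi$ thus generates the domain
\[
\cF_\Pi:=\{P^\pi:\pi\in\Pi,\ P\in\Delta(\cS)\}\subseteq\Delta(\cZ).
\]
The class of all policies generates $\Delta(\cZ)$. We write $\Fimp$ for the domain generated by all non-oracle policies. Other convex classes include the mixtures of any given set of decision trees or eligibility scores.

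A counterfactual utility is a function $\tilde u:\cZ\to\R$, and its \emph{value} is $V(p)=\E_p[\tilde u]$. A function $U$ \emph{represents} a relation $\succsim$ on a domain $\cF$ if $p\succsim q\iff U(p)\ge U(q)$ for all $p,q\in\cF$. A utility represents $\succsim$ if its value does.

\subsection{Axioms}

Call $p,q\in\cF$ \emph{mixable} if the segment between them lies in $\cF$. All laws in the following axioms belong to $\cF$.

\begin{axiom}[Completeness]\label{ax:complete}
Any $p$ and $q$ satisfy $p\succsim q$ or $q\succsim p$.
\end{axiom}
\begin{axiom}[Transitivity]
If $p\succsim q\succsim r$, then $p\succsim r$.
\end{axiom}
\begin{axiom}[Independence]\label{ax:indep}
If $p\succ q$ and each of them is mixable with $r$, then $\alpha p+(1-\alpha)r\succ\alpha q+(1-\alpha)r$ for every $\alpha\in(0,1]$.
\end{axiom}
\begin{axiom}[Continuity]\label{ax:cont}
If $p\succ q\succ r$ and $p$ is mixable with $r$, then $\alpha p+(1-\alpha)r\succ q\succ\beta p+(1-\beta)r$ for some $\alpha,\beta\in(0,1)$.
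\end{axiom}

On $\Delta(\cZ)$ every pair is mixable, and these are exactly the axioms of KIS. On a smaller domain, we keep only those instances that make sense there.

\subsection{Spliced Utilities}

The example in Equation~\eqref{eq:kink} switches from one utility to another at a point where the two agree about what counts as a gain. The next definition allows two such switches.

\begin{definition}[Spliced Value]\label{def:splice}
Let $\ell\le h$ be real numbers. Let $V_-,V_0,V_+$ be the values of three counterfactual utilities such that
\[
\sgn(V_+-h)=\sgn(V_0-h)\quad\text{and}\quad\sgn(V_--\ell)=\sgn(V_0-\ell)\qquad\text{on }\cF.
\]
The associated \emph{spliced value} equals $V_+$ where $V_0>h$, equals $V_-$ where $V_0<\ell$, and equals $V_0$ elsewhere. It has \emph{two pieces} if $\ell=h$.
\end{definition}

A single expected utility is the case $V_-=V_0=V_+$. Whether anything else can occur depends on how freely the class can treat different strata.

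\begin{definition}[Linked Strata]
A set $\cS^*$ of at least two strata is \emph{linked} in a convex class $\Pi$ if there is a nonconstant affine function $\eta:\Pi\to\R$ that, for each $s\in\cS^*$, is a function of $\pi_s$ alone.
\end{definition}

\begin{theorem}[Representation on a Convex Policy Class]\label{thm:splice}
Let $\Pi$ be convex and let $\succsim$ be a relation on $\cF_\Pi$. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies \Axs;
\item a spliced value represents $\succsim$.
\end{enumerate}
Moreover, if a single utility represents $\succsim$, its value on $\cF_\Pi$ is unique up to a positive affine transformation. So is the utility itself when $\Pi$ contains the constant rules. If the axioms hold and no single utility represents $\succsim$, then both of the following are true.
\begin{enumerate}
\item[(a)] Either no two policies strictly rank two states in opposite ways, or no two states strictly rank two policies in opposite ways.
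\item[(b)] There is a linked set $\cS^*$ such that all laws in $\cF_\Pi$ that give it probability zero are indifferent.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:splice}, and Remark~\ref{rem:three} shows that three pieces can be necessary. The idea is that the vNM theorem supplies one utility scale for each fixed policy and one for each fixed state. These scales fit together except at indifference levels where the choice of policy, or the choice of state, is immaterial. Such levels form an interval, and a splice can occur only at its two ends.

\subsection{Reduction to a Single Utility}

Each of the statements (a) and (b) yields a condition under which no splice is needed.

\begin{assumption}[Reversals]\label{ass:rev}
\begin{enumerate}
\item[]
\item[(i)] For some available policies $\pi,\rho$ and states $P,Q$, we have $P^\pi\succ Q^\pi$ and $Q^\rho\succ P^\rho$.
\item[(ii)] For some, possibly different, $\pi,\rho,P,Q$, we have $P^\pi\succ P^\rho$ and $Q^\rho\succ Q^\pi$.
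\end{enumerate}
\end{assumption}

The comparisons in \eqref{eq:cross} imply both parts. We also call a covariate value $\bx$ \emph{relevant} if the laws in the domain that are concentrated on $\{\bX=\bx\}$ are not all indifferent.

\begin{theorem}[Counterfactual Utility without Oracle Policies]\label{thm:single}
Let $\Pi$ be convex and let $\succsim$ be a relation on $\cF_\Pi$. Suppose that Assumption~\ref{ass:rev} holds, or that $\Pi$ is the class of all non-oracle policies and two covariate values are relevant. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies \Axs;
\item a single counterfactual utility represents $\succsim$.
\end{enumerate}
Moreover, the utility is unique up to a positive affine transformation when $\Pi$ contains the constant rules.
\end{theorem}

In particular, under either condition, a preference on $\Fimp$ that satisfies the axioms has exactly one extension to $\Delta(\cZ)$ that satisfies them. The ranking of oracle policies can be inferred and need not be elicited.

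Neither half of Assumption~\ref{ass:rev} can be omitted. The first example of Section~\ref{sec:kink} satisfies (ii), and the second satisfies (i). Both have one relevant covariate value. The next result identifies the classes for which no condition on preferences is needed.

\begin{theorem}[Classes on Which the Axioms Suffice]\label{thm:class}
For a convex class $\Pi$, the following are equivalent:
\begin{enumerate}
\item every relation on $\cF_\Pi$ that satisfies \Axs\ is represented by a single counterfactual utility;
\item no two strata are linked in $\Pi$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:single}. The class of all policies has no linked strata, which recovers Theorem~1 of KIS. In contrast, every convex non-oracle class with more than one member links two strata that share a covariate value.

\begin{remark}[Weak Signals]
Suppose that policies can use only a finitely valued signal, with law $\sigma_s$ in stratum $s$. Thus $\pi_s=\sum_j\sigma_s(j)\kappa_j$ for arbitrary $\kappa_j\in\Delta(\cD)$. Then $s$ and $s'$ are linked if and only if $\sigma_s=\sigma_{s'}$. Sufficiency is clear. Conversely, a link has the form $\eta=f\cdot\pi_s=g\cdot\pi_{s'}$ with $f_d\ne f_{d'}$ for some $d,d'$. Varying $\kappa_j$ gives $\sigma_s(j)(f_d-f_{d'})=\sigma_{s'}(j)(g_d-g_{d'})$. Summing over $j$ shows that the two differences are equal, so $\sigma_s=\sigma_{s'}$. Hence one binary test with distinct success probabilities across strata, however close to $1/2$, can replace the oracle in the theorem of KIS.
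\end{remark}

\subsection{Relation to Standard and Additive Utilities}

KIS consider two further axioms, which compare laws concentrated on a common event $\{D=d,\bX=\bx\}$. \emph{Irrelevance of counterfactual outcomes} requires indifference when the two laws give $Y(d)$ the same distribution. \emph{Irrelevance of counterfactual correlation} requires it when they give every $Y(k)$ the same distribution. Their Theorems~2 and~3 state that, on $\Delta(\cZ)$ and together with \Axs, these characterize the standard utilities $u(d;y_d,\bx)$ and the additive utilities $\sum_k u_k(d;y_k,\bx)$, respectively.

\begin{corollary}
Both characterizations hold on $\Fimp$ if Assumption~\ref{ass:rev} holds or two covariate values are relevant.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:single} provides a utility $\tilde u$. Every law mentioned in the two axioms belongs to $\Fimp$. Hence the relation that $\tilde u$ induces on $\Delta(\cZ)$ satisfies either axiom exactly when $\succsim$ does, and the theorems of KIS apply to it.
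\end{proof}

\section{Deterministic Treatment Rules}\label{sec:det}

Agencies are often unwilling to randomize. Let $\Fdet$ be the domain generated by all deterministic rules $\pi:\cX\to\cD$. This class is not convex, but mixing populations with different covariate values can take the place of mixing policies.

\begin{theorem}[Representation for Deterministic Rules]\label{thm:det}
Let $|\cX|\ge3$ and let $\succsim$ be a relation on $\Fdet$. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies \Axs;
\item a spliced value with two pieces represents $\succsim$.
\end{enumerate}
Moreover, if $|\cX|\le2$, some relation on $\Fdet$ satisfies the axioms and is represented by no spliced value.
\end{theorem}

We can also restrict the populations. Let $\Find\subseteq\Fdet$ consist of the laws under which $Y(0),\ldots,Y(K-1)$ are mutually independent given $\bX$. Such an option is fully described by a rule, a covariate distribution and the outcome distribution in each treatment arm given the covariates. This domain has dimension $|\cX|\{K(M-1)+1\}-1$, whereas that of KIS has dimension $|\cX|KM^K-1$.

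\begin{theorem}[Three Relevant Covariate Values]\label{thm:three}
Let $\succsim$ be a relation on $\Fdet$ or on $\Find$, with at least three relevant covariate values. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies \Axs;
\item a single counterfactual utility represents $\succsim$.
\end{enumerate}
Moreover, the utility is unique on $\cZ$ up to a positive affine transformation. On both domains, and for every $|\cX|\ge2$, the equivalence can fail when only two values are relevant.
\end{theorem}

The proofs are in Appendix~\ref{app:det}. The utility in Theorem~\ref{thm:three} need not be additive. Its interactions between potential outcomes are recovered even though no population under comparison exhibits conditional dependence between them.

\section{Continuous Outcomes and Covariates}\label{sec:polish}

The main step in our argument does not use finiteness. Let $\cY$ and $\cX$ now be Polish spaces, and keep $\cD$ finite. Define $\Fimp$ using all Borel states and all Borel non-oracle policies, and give it the topology of weak convergence. The next result is an oracle-free counterpart of the expected utility theorem of \citet{Grandmont}.

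\begin{theorem}[Continuous Counterfactual Utility]\label{thm:polish}
Let $\succsim$ be a relation on $\Fimp$ that satisfies Assumption~\ref{ass:rev}. The following are equivalent:
\begin{enumerate}
\item $\succsim$ satisfies Axioms~\ref{ax:complete}--\ref{ax:indep}, and $\{p:p\succsim q\}$ and $\{p:q\succsim p\}$ are closed in $\Fimp$ for every $q$;
\item a bounded continuous counterfactual utility represents $\succsim$.
\end{enumerate}
Moreover, this utility is unique up to a positive affine transformation.
\end{theorem}

The proof is in Appendix~\ref{app:polish}.

\section{Concluding Remarks}

The axiomatic case for counterfactual utility does not depend on oracle policies. On any convex policy class, the vNM axioms force expected counterfactual utility apart from an explicit family of splices, and the comparisons in \eqref{eq:cross} rule these out. With three relevant covariate values, randomization and conditionally dependent potential outcomes are unnecessary as well.

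Two limits remain. Like KIS, we use comparisons across populations. Some are unavoidable if the utility is to be unique, since adding a function of the stratum changes no comparison within a population. In addition, our results cover all convex classes and the class of all deterministic rules, but we have not classified arbitrary non-convex classes.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theproposition}{S\arabic{proposition}}

\begin{center}\LARGE\bf Supplementary Appendix\end{center}

\section{Mathematical Proofs}

We use the mixture space theorem \citep[Theorem~8.4]{F70}: a relation on a convex set that satisfies \Axs\ has an affine representation, which is unique up to a positive affine transformation. A single utility satisfies the axioms on any domain, so we do not repeat that implication below.

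\subsection{Scale Lemmas}

In this subsection and the next, $\cF$ is a subset of any real vector space and $\succsim$ satisfies \Axs.

A \emph{level} is an indifference class. The levels form a totally ordered set $L$, and we compare points with levels in the obvious way. For a nonempty convex $C\subseteq\cF$, let $u_C$ be an affine representation of $\succsim$ on $C$, and let $I_C$ be the set of levels that $C$ meets. Then $u_C$ induces an increasing bijection $\phi_C$ from $I_C$ onto a real interval, which we call the \emph{scale} of $C$.

The set $C$ is \emph{flat} if it lies in one level. It \emph{crosses} $t\in L$ if it has points strictly above and strictly below $t$. Two sets that cross $t$ \emph{agree at $t$} if their scales are affinely related on some interval of levels $[t',t'']$ with $t'<t<t''$. Otherwise they \emph{disagree at $t$}. By part (a) below, agreement is an equivalence relation on the sets that cross $t$.

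\begin{lemma}[Local Scales]\label{lem:local}
Let $C,C'\subseteq\cF$ be convex.
\begin{enumerate}
\item[(a)] $I_C$ is an interval of $L$.
\item[(b)] If $p$ and $q$ are mixable and $p\succ t$, then $(1-\epsilon)p+\epsilon q\succ t$ for all small $\epsilon>0$. The same holds with $\prec$.
\item[(c)] If $C$ and $C'$ cross $t$ and share a point outside level $t$, they agree at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\succ q\succ r$ with $p,r\in C$. The points $m_\alpha=\alpha p+(1-\alpha)r$ strictly improve with $\alpha$. Put $\alpha^*=\sup\{\alpha:q\succsim m_\alpha\}$. If $m_{\alpha^*}\succ q$, Axiom~\ref{ax:cont} applied to $m_{\alpha^*},q,r$ gives $\alpha<\alpha^*$ with $m_\alpha\succ q$. If $q\succ m_{\alpha^*}$, applying it to $p,q,m_{\alpha^*}$ gives $\alpha>\alpha^*$ with $q\succ m_\alpha$. Both contradict the definition of $\alpha^*$, so $m_{\alpha^*}\sim q$.

(b) Let $C$ be the segment. If $t\notin I_C$, all of $C$ is on one side of $t$ by (a). Otherwise, compare the affine function $u_C$ with the number $\phi_C(t)$.

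(c) Let $r$ be the shared point. The axioms are unchanged by reversing the order, so we may assume $r\prec t$. Normalize $u_C(r)=u_{C'}(r)=0$, and let $g=\phi_{C'}\circ\phi_C^{-1}$ on the common levels at or above $r$. For $v>0$ in its domain, choose $p\in C$ and $q\in C'$ with $u_C(p)=v$ and $p\sim q$. For $\alpha,\beta\in(0,1)$, we have $p\succ\beta q+(1-\beta)r$. Axiom~\ref{ax:indep} therefore gives $g(\alpha v)>\alpha\beta g(v)$, and so $g(\alpha v)\ge\alpha g(v)$. Exchanging $C$ and $C'$ gives $g^{-1}(\alpha g(v))\ge\alpha v$, which is the opposite inequality. Hence $g$ is linear.
\end{proof}

A \emph{connected cover} is a family $\cC$ of convex sets with union $\cF$ in which any two members are joined by a finite chain of members, with consecutive ones intersecting.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\cC$ be a connected cover.
\begin{enumerate}
\item[(a)] Let $L_0$ be a nonempty interval of levels. Suppose that no two members disagree at a non-extreme level of $L_0$. Then some strictly increasing $\phi:L_0\to\R$ is a positive affine function of $\phi_C$ on $I_C\cap L_0$ for every $C\in\cC$.
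\item[(b)] If every non-extreme level of $L$ is crossed by a member, then a representation that is affine on each member is unique up to a positive affine transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
An increasing bijection between real intervals is continuous. If it is affine near every interior point, it is therefore affine. Apply this to the map between two representations in (b), whose ranges are intervals because the cover is connected. This proves (b).

For (a), write $I_C$ for $I_C\cap L_0$. The same observation shows that $\phi_C$ and $\phi_{C'}$ are affinely related on $I_C\cap I_{C'}$. Call $(J,\phi)$ \emph{admissible} if $J\subseteq L_0$ is a nonempty interval and $\phi$ is strictly increasing on $J$ and is a positive affine function of each $\phi_C$ on $J\cap I_C$. Singletons are admissible, and so are unions of chains of extensions. Zorn's lemma gives a maximal admissible pair.

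Suppose that some level of $L_0$ lies above $J$; the case of a level below is symmetric. By connectedness and Lemma~\ref{lem:local}(a), some $I_C$ meets $J$ and contains a level above $J$. Choose such a $C$, with $|I_C\cap J|\ge2$ if possible. Rescale $\phi_C$ to equal $\phi$ on $I_C\cap J$, which is a final segment of $J$. Use it to extend $\phi$ to $J'=J\cup\{t\in I_C:t\text{ is above }J\}$.

Let $C'\in\cC$. The required affine relation holds if $I_{C'}\cap J'$ is contained in $J$ or in $I_C$. Otherwise, $I_{C'}$ contains a level above $J$ and a level of $J$ below $I_C$. It then contains $I_C\cap J$ and at least two levels of $J$, so our choice of $C$ gives $|I_C\cap J|\ge2$. The affine relations between $\phi$ and $\phi_{C'}$ on $I_{C'}\cap J$ and on $I_{C'}\cap I_C\cap J'$ coincide at two levels, and hence are the same. The extension is admissible, contradicting maximality.
\end{proof}

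\subsection{Preferences on a Product of Convex Sets}

Let $A$ and $B$ be nonempty convex sets. Suppose that $(a,b)\mapsto\pr ab$ maps $A\times B$ onto $\cF$ and is affine in each argument. \emph{Row} $a$ is the set $\{\pr ab:b\in B\}$, and \emph{column} $b$ is $\{\pr ab:a\in A\}$. The rows and columns form a connected cover.

\begin{proposition}[Product Structure]\label{prop:product}
At least one of the following holds.
\begin{enumerate}
\item[(1)] $\succsim$ has a representation that is affine on every row and column.
\item[(2)] After possibly exchanging $A$ and $B$, it is represented by
\begin{equation}\label{eq:form}
U\pr ab=\begin{cases}
h+\gamma_+(a)\,(w(b)-h)&\text{if }w(b)>h,\\
w(b)&\text{if }\ell\le w(b)\le h,\\
\ell+\gamma_-(a)\,(w(b)-\ell)&\text{if }w(b)<\ell.
\end{cases}
\end{equation}
Here $w$ is affine and nonconstant, and $\ell\le h$. Each threshold is an interior point of $w(B)$, except that we allow $\ell=-\infty$ and $h=+\infty$, in which case its branch is absent. The functions $\gamma_\pm$ are affine and nonnegative. They are positive if $\ell<h$. If $\ell=h$, they have the same zero set, which is not all of $A$.
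\end{enumerate}
A representation as in (1) is unique up to a positive affine transformation.
\end{proposition}

\begin{proof}
\emph{Step 1: a row and a column never disagree.} Let row $a$ and column $b$ cross $t$. By Lemma~\ref{lem:local}(c), we may assume that $\pr ab$ has level $t$. Choose $a_\pm$ and $b_\pm$ with
\[
\pr a{b_+},\ \pr{a_+}b\ \succ t\succ\ \pr a{b_-},\ \pr{a_-}b.
\]
Put $a'=(1-\epsilon)a+\epsilon a_+$ and $b'=(1-\epsilon)b+\epsilon b_+$. Then $\pr{a'}b\succ t$ and $\pr a{b'}\succ t$. For small $\epsilon$, Lemma~\ref{lem:local}(b) gives $\pr{a'}{b_+}\succ t\succ\pr{a'}{b_-}$ and $t\succ\pr{a_-}{b'}$. Also $\pr{a'}{b'}\succ t$, since it mixes two points above $t$ in row $a'$. Thus row $a$, column $b'$, row $a'$ and column $b$ all cross $t$, and consecutive ones share a point above $t$. By Lemma~\ref{lem:local}(c), they all agree.

\emph{Step 2: consequences of a disagreement.} Suppose that two rows disagree at $t$. By Step 1, no column crosses $t$. Let $w$ be an affine function on $B$ that represents one of these rows, say $a_0$, and vanishes at level $t$. For every $a$, we then have $\pr ab\succsim t$ if $w(b)>0$, and $\pr ab\precsim t$ if $w(b)<0$. Hence row $a$ meets $t$. Let $w_a$ be an affine representation of it that vanishes at level $t$.

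Each zero of $w$ is an endpoint of a segment on which $w$ is otherwise positive, and of one on which it is otherwise negative. So $w_a$ vanishes wherever $w$ does. If $w(b)>0>w(b')$, the segment from $b$ to $b'$ contains a common zero, and therefore $w_a(b)/w(b)=w_a(b')/w(b')$. It follows that $w_a=c_aw$ for some $c_a\ge0$. We have shown:
\begin{quote}
$(*)$ If two rows disagree at $t$, no column crosses $t$ and some column is flat at $t$. Every row is either flat at $t$, or crosses $t$ and is represented by $w$.
\end{quote}
The same statement holds with rows and columns exchanged.

If no disagreement occurs anywhere, Lemma~\ref{lem:glue}(a) with $L_0=L$ gives (1). Otherwise, by symmetry, assume that two rows disagree at $t$, and keep $a_0$ and $w$ as above. Then no two columns disagree at any level $t'$. Indeed, by $(*)$ for columns, every column would cross $t'$ or be flat at $t'$. The flat column at $t$ would force $t'=t$, but no column crosses $t$.

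\emph{Step 3: the flat columns form an interval.} The level of $\pr ab$ depends only on $a$ and $v=w(b)$. Denote it by $\theta_a(v)$, for $v$ in the interval $W=w(B)$. Let $N$ be the set of $v$ for which it does not depend on $a$, and write $\theta(v)$ for the common level. Then $0\in N$, the point $0$ is interior to $W$, and $\theta$ is strictly increasing. By $(*)$, disagreements occur only at levels in $\theta(N)$.

The set $N$ is closed in $W$. To see this, suppose $\theta_a(v)>\theta_{a'}(v)$. The level $\theta_{(a+a')/2}(v)$ lies strictly between these two. By Lemma~\ref{lem:local}(b), it still separates $\theta_a(v')$ and $\theta_{a'}(v')$ for all $v'\in W$ near $v$.

If $N$ were not an interval, there would be $v_1<v_2$ in $N$ with no point of $N$ between them. In this case no row is flat, so $\theta_a^{-1}$ is a scale for row $a$. For any $a,a'$, the map $\theta_{a'}^{-1}\circ\theta_a$ is an increasing bijection of $[v_1,v_2]$ onto itself. It is affine near each interior point, because no level strictly between $\theta(v_1)$ and $\theta(v_2)$ is in $\theta(N)$. It is therefore the identity, which gives the contradiction $[v_1,v_2]\subseteq N$.

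\emph{Step 4: construction of $U$.} If $W$ has a point above $N$, let $h=\max N$, which is interior to $W$. Otherwise let $h=+\infty$. Define $\ell$ symmetrically. On $\theta(N)$, assign to each level its image under $\theta^{-1}$.

If $h$ is finite, apply Lemma~\ref{lem:glue}(a) to the levels at or above $\theta(h)$, normalizing $\phi(\theta(h))=h$. On the part of row $a$ where $w\ge h$, the resulting function is $h+\gamma_+(a)(w(b)-h)$. Here $\gamma_+(a)=0$ if the row is flat, and $\gamma_+(a)>0$ otherwise. The function is affine on any column with $w(b)>h$, so $\gamma_+$ is affine. Treat the levels at or below $\theta(\ell)$ in the same way. This gives \eqref{eq:form}. Row $a_0$ is not flat, and no row is flat if $\ell<h$. Thus (2) holds.

\emph{Step 5: uniqueness.} Let $U$ be as in (1), and suppose that $U\pr ab>c>U\pr{a'}{b'}$. By Lemma~\ref{lem:glue}(b), it suffices to show that some row or column crosses the level $U=c$. Suppose that none does. Put $a_\epsilon=a+\epsilon(a'-a)$ and $b_\delta=b'+\delta(b-b')$. For small $\epsilon,\delta\ge0$, we have $U\pr{a_\epsilon}b>c$, so $U\pr{a_\epsilon}{b_\delta}\ge c$. We also have $U\pr{a'}{b_\delta}<c$, so $U\pr{a_\epsilon}{b_\delta}\le c$. The polynomial $(\epsilon,\delta)\mapsto U\pr{a_\epsilon}{b_\delta}$ is thus constant on a square, and hence identically $c$. Evaluating it at $(0,1)$ gives a contradiction.
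\end{proof}

\subsection{Splicing Lemma}

\begin{lemma}[Spliced Values]\label{lem:splice}
On any domain $\cF\subseteq\Delta(\cZ)$, the relation represented by a spliced value $U$ satisfies \Axs. Two convex subsets can disagree only at the levels $U=\ell$ and $U=h$.
\end{lemma}

\begin{proof}
On $\cF$ we have $U=\min\{\max(V_0,\ell),h\}+(V_+-h)^+-(V_--\ell)^-$. This function is continuous, so only Axiom~\ref{ax:indep} needs proof.

Fix $r$, and let $T$ be the set of laws mixable with $r$. It contains the segment from $r$ to each of its points. Two affine functions on a segment that have the same sign everywhere and vanish somewhere are proportional. Consequently, if $V_0(r)\ne h$ and the segment from $r$ to $p\in T$ meets $\{V_0=h\}$, then
\[
V_+(p)-h=c_+(V_0(p)-h),\qquad\text{where }c_+=\frac{V_+(r)-h}{V_0(r)-h}>0.
\]
The same holds at $\ell$, with a constant $c_->0$ that is defined when $V_0(r)\ne\ell$. These constants do not depend on $p$. Define
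\[
G=\begin{cases}
V_+,\ V_0\text{ or }V_-&\text{if }V_0(r)>h,\ \ell<V_0(r)<h\text{ or }V_0(r)<\ell,\text{ respectively},\\
h+(V_+-h)^+-(V_0-h)^-&\text{if }\ell<V_0(r)=h,\\
\ell+(V_0-\ell)^+-(V_--\ell)^-&\text{if }\ell=V_0(r)<h,\\
U&\text{if }\ell=V_0(r)=h.
\end{cases}
\]
In every case, $G(\alpha p+(1-\alpha)r)=\alpha G(p)+(1-\alpha)G(r)$ for $p\in T$. The proportionality relations also show that $U=f\circ G$ on $T$, for a strictly increasing piecewise linear $f$ that depends only on $r$. For example, when $V_0(r)>h$, the function $f$ is the identity above $h$, has slope $1/c_+$ where its values lie between $\ell$ and $h$, and has slope $c_-/c_+$ below that. Axiom~\ref{ax:indep} follows.

Finally, let a convex set $C$ cross a level other than $\ell$ and $h$. The part of $C$ in a small interval of levels around it is convex, and there $U$ equals one of $V_-,V_0,V_+$. By the mixture space theorem, $U$ is an affine function of $u_C$ on that part. Any two such sets therefore agree.
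\end{proof}

\begin{remark}[Three Pieces]\label{rem:three}
In the first example of Section~\ref{sec:kink}, keep the coordinates $(a,b)$ but take $h=-\ell=\frac12$, $V_0=b$ and $V_\pm=\pm\frac12+(1+a)(b\mp\frac12)$. The policies $a=0$ and $a=1$ have scales that disagree at two levels. By Lemma~\ref{lem:splice}, no spliced value with two pieces represents this preference.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:splice}}\label{app:splice}

Lemma~\ref{lem:splice} shows that statement 2 implies statement 1. For the converse, we use the following fact.
\begin{quote}
$(\dagger)$ Let $F(\pi,P)$ be affine in each argument. If $F(\pi,\delta_s)$ is a function of $\pi_s$ for every $s$, then $F(\pi,P)=\E_{P^\pi}[\tilde u]$ for some $\tilde u$.
\end{quote}
Indeed, $F(\pi,\delta_s)$ is then an affine function on the convex set $\{\pi_s:\pi\in\Pi\}\subseteq\Delta(\cD)$. It can be written as $\sum_d\tilde u(d;s)\pi_s(d)$, and $F(\pi,P)=\sum_sP(s)F(\pi,\delta_s)$.

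Apply Proposition~\ref{prop:product} to the map $(\pi,P)\mapsto P^\pi$. The law $\delta_s^\pi$ depends only on $\pi_s$. Hence, in case (1), $(\dagger)$ gives a single utility. The proposition also gives uniqueness of the value. If $\Pi$ contains the constant rules, then $\cF_\Pi$ contains all point masses, and the value determines the utility.

In case (2), let $F_+$ and $F_-$ be the first and last expressions in \eqref{eq:form}, extended to all $(a,b)$. Let $F_0=w$ if $\ell<h$, and $F_0=F_+$ if $\ell=h$. If a threshold is infinite, replace the corresponding $F_\pm$ by $F_0$, and, for the purposes of Definition~\ref{def:splice}, replace the threshold by a number beyond the bounded range of $F_0$. These functions satisfy the sign conditions of that definition, and their splice is $U$. It remains to check $(\dagger)$ for them and to prove (a) and (b). There are two cases.

\emph{Case A: $a=\pi$ and $b=P$.} Each policy ranks the states by $w$ or is indifferent among them, which gives (a). We claim that if $h$ is finite, then $\gamma_+(\pi)$ is a function of $\pi_s$ for every $s$ with $w(\delta_s)\ne h$.

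Let $\pi_s=\rho_s$, so that $\delta_s^\pi=\delta_s^\rho$. If $w(\delta_s)>h$, the claim follows from \eqref{eq:form}. Suppose that $w(\delta_s)<h$. Just below $h$, the slope of $U$ with respect to $w$ is the same in rows $\pi$ and $\rho$. It equals $1$ if $\ell<h$. If $\ell=h$, it equals $\gamma_-(\pi)=\gamma_-(\rho)$, by evaluating $U$ at the shared law. If this slope is zero, then $\gamma_+(\pi)=\gamma_+(\rho)=0$. Otherwise, both rows cross the level $U=h$ and share a law below it. They agree at that level by Lemma~\ref{lem:local}(c), so their slopes above $h$ are also equal. This proves the claim.

Symmetrically, $\gamma_-(\pi)$ is a function of $\pi_s$ whenever $w(\delta_s)\ne\ell$. Hence $(\dagger)$ applies to $F_-,F_0,F_+$.

If those of $\gamma_\pm$ that occur are constant, $U$ is a strictly increasing function of $w(P)$, and a single utility represents $\succsim$. Otherwise, suppose that $\gamma_+$ is nonconstant; the other case is symmetric. Let $\cS^*=\{s:w(\delta_s)\ne h\}$. It has at least two elements because $h$ is interior to the range of $w$, and it is linked by $\gamma_+$. Every law that gives it probability zero has $U=h$. This is (b).

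\emph{Case B: $a=P$ and $b=\pi$.} Each state ranks the policies by $w$ or is indifferent among them, which gives (a). Let $\cS^*$ be the set of $s$ for which the row $\{\delta_s^\pi:\pi\in\Pi\}$ is not flat. For $s\in\cS^*$, the function $w$ represents this row, so $w(\pi)$ is a function of $\pi_s$. If some $s$ lies outside $\cS^*$, then $\ell=h$ and $\gamma_\pm(\delta_s)=0$. Hence $(\dagger)$ applies to $F_-,F_0,F_+$, and every law that gives $\cS^*$ probability zero has $U=h$.

The set $\cS^*$ is nonempty. If $\cS^*=\{s_0\}$, then $\ell=h$ and $\gamma_\pm(P)=c_\pm P(s_0)$ with $c_\pm>0$. In that case $U$ is a strictly increasing function of $F_+$, and a single utility represents $\succsim$. Otherwise $\cS^*$ is linked by $w$, which gives (b). \qed

\subsection{Proofs of Theorems~\ref{thm:single} and~\ref{thm:class}}\label{app:single}

Assumption~\ref{ass:rev} excludes statement (a) of Theorem~\ref{thm:splice}. Next, let $\Pi$ be the class of all non-oracle policies. Its members can be varied separately at different covariate values, so all strata in a linked set share one covariate value. Statement (b) then makes every other value irrelevant. Either hypothesis of Theorem~\ref{thm:single} therefore yields a single utility, and uniqueness is part of Theorem~\ref{thm:splice}.

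For Theorem~\ref{thm:class}, statement (b) is impossible if no two strata are linked. Conversely, suppose that $\eta$ links $s$ and $s'$. Since $\eta$ is bounded, we may add a constant to make it positive. By $(\dagger)$,
\[
V_0=V_+=P(s)-P(s')\qquad\text{and}\qquad V_-=\eta(\pi)\{P(s)-P(s')\}
\]
are values of counterfactual utilities, and they have the same sign. By Lemma~\ref{lem:splice}, their splice at $\ell=h=0$ satisfies the axioms. Choose $\pi,\rho$ with $\eta(\pi)<\eta(\rho)$. Then $\delta_s^\pi\sim\delta_s^\rho$ and $\delta_{s'}^\pi\succ\delta_{s'}^\rho$. For $P=\frac12(\delta_s+\delta_{s'})$, any single utility would give $P^\pi\succ P^\rho$. But both options have spliced value zero. \qed

\subsection{Proofs of Theorems~\ref{thm:det} and~\ref{thm:three}}\label{app:det}

Let $\cF$ be $\Fdet$ or $\Find$. Call a law in $\cF$ \emph{pure} if it is concentrated on one covariate value. Let $\cC$ consist of those convex hulls of finitely many pure laws that are contained in $\cF$.

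\begin{lemma}[Covariate Cells]\label{lem:cells}
Let $|\cX|\ge2$ and assume \Axs. Then $\cC$ is a connected cover, and every segment in $\cF$ lies in a member. If two members disagree at $t$, then at most two covariate values are relevant, and all pure laws at irrelevant values have level $t$.
\end{lemma}

\begin{proof}
A law belongs to $\cF$ exactly when all of its conditional laws given $\bX$ do. Let $p$ and $q$ be mixable, possibly equal. If both give positive probability to $\bx$, the conditional laws of their mixtures fill the segment between $p(\cdot\mid\bx)$ and $q(\cdot\mid\bx)$. That segment thus lies in $\cF$. It follows that the convex hull of all conditional laws of $p$ and $q$ belongs to $\cC$. Any two pure laws at different covariate values are mixable, so the cover is connected.

Suppose that $C$ and $C'$ disagree at $t$. Among their generators are pure laws $p_\pm\in C$ and $q_\pm\in C'$ with $p_+,q_+\succ t\succ p_-,q_-$. If $p_+$ and $q_-$ had different covariate values, the segment between them would agree at $t$ with both $C$ and $C'$, by Lemma~\ref{lem:local}(c). Hence they have the same value, and it is relevant. The same is true of $p_-$ and $q_+$.

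Let $z$ be a pure law at any value other than these two, which may coincide. If $z\succ t$, then $C$, the segments $[p_-,z]$ and $[z,q_-]$, and $C'$ all cross $t$, and consecutive ones share a point outside level $t$. This contradicts the disagreement. If $z\prec t$, use $p_+$ and $q_+$ instead. Thus $z$ has level $t$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:three}.}
By Lemma~\ref{lem:cells}, no two members disagree. Lemma~\ref{lem:glue}(a) then gives a representation $U$ that is affine on every member. Put $\tilde u(z)=U(\delta_z)$. The pure laws with a given decision and covariate value form a simplex in $\Fdet$. In $\Find$, they are the product measures, and $U$ is affine in each factor separately. In both cases $U(p)=\E_p[\tilde u]$ for pure $p$. Conditioning on $\bX$ extends this to all of $\cF$.

For uniqueness, let $t$ be a non-extreme level. There are point masses $p_+\succ t\succ p_-$. Choose a relevant covariate value different from both of theirs, and a pure law $z$ at that value outside level $t$. One of $[p_+,z]$ and $[z,p_-]$ crosses $t$, so Lemma~\ref{lem:glue}(b) applies.

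For sharpness, fix distinct $\bx_1,\bx_2$, and let $\tilde u_+$ vanish at all other covariate values. Set
\[
\tilde u_+(d;\by,\bx_1)=-\tilde u_+(d;\by,\bx_2)=\begin{cases}1&\text{if }d=0,\\-1&\text{if }d\ne0,\end{cases}
\qquad \tilde u_-=(1+\one{d\ne0})\,\tilde u_+.
\]
If a rule makes decision $0$ at both or neither of $\bx_1,\bx_2$, then $V_-$ is a positive multiple of $V_+$ under that rule. Under any other rule, the contributions of $\bx_1$ and $\bx_2$ have the same sign. Thus $\sgn V_-=\sgn V_+$ on $\Fdet$, and the splice at zero with $V_0=V_+$ satisfies the axioms on both domains. Exactly two covariate values are relevant.

Fix $\by$, and abbreviate the point mass at $(d,\by,\bx_i)$ by $(d,i)$. Then $(0,1)\sim(1,2)$ and $(0,2)\succ(1,1)$. Yet the equal mixture of $(0,1)$ and $(0,2)$ and that of $(1,2)$ and $(1,1)$ both have spliced value zero. No single utility represents this preference. \qed

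\paragraph{Proof of Theorem~\ref{thm:det}.}
Lemma~\ref{lem:splice} gives one direction. Assume the axioms and $|\cX|\ge3$. If no two members of $\cC$ disagree, the preceding proof gives a single utility. Otherwise, by Lemma~\ref{lem:cells}, some covariate value is irrelevant, and its level $t$ is the only one at which a disagreement occurs. Apply Lemma~\ref{lem:glue}(a) separately to the levels at or above $t$ and to those at or below $t$. This gives a representation $U$ that vanishes at $t$.

The laws generated by one rule form a simplex $C\in\cC$, whose vertices are point masses. This simplex meets $t$. Normalizing $u_C$ to vanish there, we have $U=\alpha_Cu_C^+-\beta_Cu_C^-$ on $C$, with $\alpha_C,\beta_C>0$. By Lemma~\ref{lem:local}(c), two such simplices that cross $t$ and share a vertex $\delta_z$ outside level $t$ have the same ratio $\beta_C/\alpha_C$. Call this ratio $\lambda(z)$. Put $\lambda(z)=1$ if $\delta_z$ has level $t$ or belongs to no crossing simplex. Define
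\[
\tilde u_+(z)=U(\delta_z)^+-U(\delta_z)^-/\lambda(z),\qquad\tilde u_-(z)=\lambda(z)\,\tilde u_+(z).
\]
On a crossing simplex, $V_+=\alpha_Cu_C$ and $V_-=\beta_Cu_C$. On a simplex where $U\ge0$, we have $V_+=U$. There $V_-$ has the same sign as $V_+$, because the two utilities are nonnegative and vanish at the same vertices. The case $U\le0$ is symmetric. Hence $U$ is the splice at $\ell=h=0$ with $V_0=V_+$.

Now let $|\cX|\le2$. If $\cX=\{\bx_1,\bx_2\}$, let $V$ be the value of the utility that equals $\one{d=0}$ at $\bx_1$ and $\one{d\ne0}$ at $\bx_2$. If $|\cX|=1$, let $V=P(Y(0)=0)$. Set $U=V$ under rules that use decision $0$ somewhere, and $U=V^2$ under rules that use another decision somewhere. This is well defined on laws, since $V$ is constantly $0$ or constantly $1$ under a rule that does both.

Mixable laws are generated by a common rule. Therefore, on the laws mixable with a given $r$, we have $U=V$ if $r(D=0)>0$, and $U=V^2$ otherwise. \Axs\ follow. However, the simplices of the constant rules $0$ and $1$ disagree at every level in $(0,1)$. By Lemma~\ref{lem:splice}, no spliced value represents this preference. \qed

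\subsection{Proof of Theorem~\ref{thm:polish}}\label{app:polish}

Statement 2 clearly implies statement 1. Assume statement 1. Closed contour sets imply Axiom~\ref{ax:cont}. Assumption~\ref{ass:rev} excludes case (2) of Proposition~\ref{prop:product}. We thus obtain a representation $U$ that is affine in the policy and in the state, and is unique up to a positive affine transformation. Its range is an interval. Each set $\{U\ge c\}$ or $\{U\le c\}$ is therefore empty, the whole domain, or a contour set. Hence $U$ is continuous, and so is $\tilde u(z):=U(\delta_z)$.

The law $\delta_s^\pi$ is also generated by a mixture of the constant rules. It follows that $U(P^\pi)=\E_{P^\pi}[\tilde u]$ whenever $P$ has finite support.

If $\tilde u$ were unbounded, there would be a decision $d$ and strata $s_n$ with $\epsilon_n:=1/|\tilde u(d;s_n)|\to0$. The laws $(1-\epsilon_n)\delta_{(d,s_1)}+\epsilon_n\delta_{(d,s_n)}$ would converge weakly to $\delta_{(d,s_1)}$. Their values would differ from $\tilde u(d;s_1)$ by amounts tending to $1$ in absolute value, contradicting continuity.

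Finally, fix any $P$ and $\pi$, and let $P_n$ be the empirical law of $n$ independent draws from $P$. Apply the strong law of large numbers to a countable convergence-determining family of bounded continuous functions on $\cZ$. This shows that $P_n^\pi\to P^\pi$ weakly, almost surely. Along any such sequence,
\[
U(P^\pi)=\lim_nU(P_n^\pi)=\lim_n\E_{P_n^\pi}[\tilde u]=\E_{P^\pi}[\tilde u].
\]
All point masses belong to the domain, so $\tilde u$ inherits the uniqueness of $U$. \qed

\end{document}
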